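\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumitem}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\discup}{\mathbin{\dot{\cup}}}

\title{Almost Envy-free Matchings\\ and the Structure of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aigner-Horev and Segal-Halevi proved that a bipartite graph splits, in exactly one way, into a layered part that no envy-free matching touches and a part that carries a largest envy-free matching. Their construction explores the alternating paths of a maximum matching.

We give a short, self-contained proof of the full theorem that uses neither alternating paths nor Hall's theorem. We assign levels to the edges of a matching, tolerate envy of one level, and maximise the sum of the levels. A one-edge exchange shows that the levels are already the required layers, and the pigeonhole principle supplies an empty level at which the graph splits.
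\end{abstract}

\section{Introduction}
Let $G=(X\discup Y,E)$ be a finite bipartite graph, and put $n:=|X|$. Edges are written $xy$, with $x\in X$ and $y\in Y$. We write $N(A)$ for the set of neighbours of $A$, and $G[A,B]$ for the subgraph induced by $A\cup B$. A matching \emph{saturates} a set if it matches all its vertices. The parts of a partition may be empty.

\begin{definition}
A matching in $G$ is \emph{envy-free} if, whenever it matches a vertex $y\in Y$, it also matches every neighbour of $y$.
\end{definition}

In the usual interpretation, the edges join people in $X$ to the houses in $Y$ that they like, and a house may be occupied only if everyone who likes it is housed. A matching that saturates $X$ is envy-free. On the other hand, if two people like the same house and no other, then that house must stay empty. The following notion, due to Aigner-Horev and Segal-Halevi \cite{AS}, is the general form of this obstruction.

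\begin{definition}\label{def:layers}
The graph $G$ is \emph{$Y$-path-saturated} if its sides can be split into \emph{layers} $X=X_0\discup\cdots\discup X_k$ and $Y=Y_1\discup\cdots\discup Y_k$, with $k\geq 1$, so that for $1\leq i\leq k$:
\begin{itemize}
\item $G[X_i,Y_i]$ has a perfect matching;
\item each vertex of $Y_i$ has a neighbour in $X_{i-1}$.
\end{itemize}
\end{definition}

\subsection{Envy-free matching and the structure theorem}
Our subject is the main theorem of \cite{AS}, on which the algorithms and the fair division results of that paper rest.

\begin{theorem}[{\cite[Theorem 1.3]{AS}}]\label{thm:main}
There is exactly one pair of partitions $X=X_S\discup X_L$ and $Y=Y_S\discup Y_L$ such that:
\begin{itemize}
\item[(a)] no edge joins $X_S$ to $Y_L$;
\item[(b)] $G[X_S,Y_S]$ is $Y$-path-saturated;
\item[(c)] $G[X_L,Y_L]$ has a matching that saturates $X_L$.
\end{itemize}
For this pair, the following also hold:
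\begin{itemize}
\item[(d)] all matchings of $G[X_L,Y_L]$ that saturate $X_L$ are envy-free in $G$;
\item[(e)] all envy-free matchings of $G$ lie in $G[X_L,Y_L]$.
\end{itemize}
\end{theorem}

This pair is known as the \emph{EFM partition} of $G$.

\subsection{Almost envy-free matching in place of alternating paths}
The substance of the theorem is that the partition exists; this already implies Hall's marriage theorem (Corollary~\ref{cor:hall}). The existence proof in \cite{AS} has three stages. It fixes a maximum matching, builds the layers recursively, and shows that each layer $Y_i$ is matched by tracing a path back through the earlier layers and augmenting along it.

We replace the three stages by a single extremal choice, which yields the matching and the layers together. There is no recursion and no path, and the only modification ever made is to one edge. The exchange is adapted from the ascending auction for bipartite matching \cite{DGS,Bertsekas}, and cutting at an empty level comes from push--relabel methods \cite{GT,CG,FM}. Our contribution is the observation that, when the sum of the levels is maximum, these two devices produce exactly the EFM partition and its layers. For (d), (e) and uniqueness we give the argument of \cite{AS} in condensed form.

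Section~\ref{sec:proof} contains the whole proof and relies on no outside result. Section~\ref{sec:alg} reads the proof as an algorithm, and Appendix~\ref{sec:related} compares it with earlier work.

\section{Graph structure and almost envy-free matchings}\label{sec:proof}

\subsection{Graded matchings}

\begin{definition}
A \emph{graded matching} is a matching $M$ in which each edge is given a \emph{level} in $\{1,\dots,n\}$. The level $h(v)$ of a vertex $v$ is the level of its edge in $M$, or $0$ if $v$ is unmatched. The \emph{value} of $M$ is $\sum_{x\in X}h(x)$. We call $M$ \emph{almost envy-free} if
\begin{equation}\label{eq:aef}
h(y)\leq h(x)+1\qquad\text{for every edge } xy\in E.
\end{equation}
\end{definition}

Informally, each house has $n$ rooms and at most one tenant, and the level is the number of rooms that the tenant may use. Condition \eqref{eq:aef} says that nobody envies anybody by more than one room.

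The empty matching is almost envy-free, and there are finitely many graded matchings. So we may \emph{fix an almost envy-free graded matching $M$ of maximum value}, with levels $h$.

\begin{lemma}\label{lem:exchange}
Let $y\in Y$, and let $x$ have the lowest level among the neighbours of $y$. If $h(x)<n$, then $h(y)=h(x)+1$.
\end{lemma}

\begin{proof}
Otherwise $h(y)\leq h(x)$, by \eqref{eq:aef}. If $y$ is matched, then its partner has level $h(y)$ and is therefore also a lowest neighbour, so we may take $x$ to be that partner.

Delete the edge of $M$ at $x$, if there is one. Now $x$ and $y$ are both unmatched; insert $xy$ at level $h(x)+1$. In $X$, the only change is that $x$ rises by one. In $Y$, only $y$ rises, and by the choice of $x$ it ends at most one level above each of its neighbours. Thus \eqref{eq:aef} still holds and the value has increased, a contradiction.
\end{proof}

\subsection{Graded matchings and layers}

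\begin{lemma}\label{lem:exist}
Some pair of partitions satisfies (a), (b) and (c).
\end{lemma}

\begin{proof}
Since $|X|=n$, some $g\in\{0,\dots,n\}$ is not the level of any vertex of $X$. Put
\[
X_S:=\{x\in X: h(x)<g\},\qquad X_L:=\{x\in X: h(x)>g\},
\]
and let $Y_S:=N(X_S)$ and $Y_L:=Y\setminus Y_S$. Then (a) holds.

Let $y\in Y_S$. A lowest neighbour of $y$ has level less than $g\leq n$, so $1\leq h(y)\leq g$ by Lemma~\ref{lem:exchange}. Hence $y$ is matched, and its partner is in $X_S$. Together with (a), this shows that each edge of $M$ lies in $G[X_S,Y_S]$ or in $G[X_L,Y_L]$. The vertices of $X_L$ have positive level, so they are matched, and (c) follows.

For (b), let $X_i$ and $Y_i$ consist of the vertices of level $i$ in $X_S$ and $Y_S$ respectively, and take $k:=\max(g,1)$. We have seen that $Y_0=\emptyset$. For $i\geq1$, partners have equal levels, so $M$ matches $X_i$ perfectly with $Y_i$. By Lemma~\ref{lem:exchange}, a lowest neighbour of any vertex of $Y_i$ lies in $X_{i-1}$.
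\end{proof}

\subsection{Layers and envy-free matchings}

\begin{lemma}\label{lem:envy}
Any pair of partitions satisfying (a) and (b) also satisfies (d) and (e).
\end{lemma}

\begin{proof}
\textbf{Part (d).} By (a), all neighbours of $Y_L$ lie in $X_L$, which the matching saturates.

\textbf{Part (e).} Fix layers of $G[X_S,Y_S]$ as in Definition~\ref{def:layers}, and let $P$ be a union of perfect matchings of the graphs $G[X_i,Y_i]$, one for each $i\geq1$. Let $W$ be an envy-free matching, and let $U$ be the set of vertices of $X_S$ that it matches.

For $x\in U$, the $W$-partner $y$ of $x$ lies in some layer $Y_i$, by (a). Let $f(x)\in X_i$ be the $P$-partner of $y$. By envy-freeness, $U$ contains all neighbours of $y$ in $X_S$; these include $f(x)$ and a vertex of $X_{i-1}$. So $f$ maps $U$ into $U$ and, if $U\neq\emptyset$, its image misses the lowest layer that meets $U$. But $f$ is injective, as $W$ and $P$ are matchings, and so it is onto. Hence $U=\emptyset$.

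Each vertex of $Y_S$ has a neighbour in $X_S$, which $W$ leaves unmatched. So $W$ matches no vertex of $Y_S$ either.
\end{proof}

\subsection{Uniqueness of the partition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:exist} and~\ref{lem:envy}, only uniqueness remains. Take any pair satisfying (a)--(c), and hence (d) and (e). By (c), (d) and (e), the set $X_L$ consists of exactly those vertices of $X$ that are matched by some envy-free matching. By (a) and (b), $Y_S=N(X\setminus X_L)$. Thus $G$ determines all four sets.
\end{proof}

\subsection{Conditions for existence of matchings}
The proof is now complete. Hall's theorem follows from it, as does the criterion used in the fair division applications.

\begin{corollary}\label{cor:hall}
\mbox{}
\begin{itemize}
\item[(a)] \textup{(Hall \cite{Hall})} If $|N(A)|\geq|A|$ for all $A\subseteq X$, then some matching saturates $X$.
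\item[(b)] \textup{(Luria \cite{Luria})} If $|N(X)|\geq|X|\geq1$, then some non-empty matching is envy-free.
\end{itemize}
\end{corollary}

\begin{proof}
Consider the layers of $G[X_S,Y_S]$. If $X_i\neq\emptyset$ for some $i\geq1$, then $Y_i\neq\emptyset$ and so $X_{i-1}\neq\emptyset$. Thus $X_S\neq\emptyset$ implies $X_0\neq\emptyset$, and then
\[
|N(X_S)|=|Y_S|=|X_S|-|X_0|<|X_S|.
\]
So the first hypothesis forces $X_L=X$, and the second forces $X_L\neq\emptyset$. Apply Theorem~\ref{thm:main}(c,d).
\end{proof}

\section{An algorithm for finding the partition}\label{sec:alg}
Lemma~\ref{lem:exist} uses the maximality of $M$ only through Lemma~\ref{lem:exchange}. One can therefore start from the empty matching and perform the exchange as long as some $y$ violates the statement of Lemma~\ref{lem:exchange}. Each exchange adds one to the value, so the process stops after at most $n^2$ exchanges. Cutting at a level $g$ not attained in $X$ then gives the EFM partition. By Theorem~\ref{thm:main}(d,e), the edges above level $g$ form an envy-free matching of maximum cardinality.

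This procedure runs in polynomial time and needs no matching subroutine. It does not improve on the running time obtained in \cite[Theorem 1.6]{AS}.

\appendix
\section{Related arguments}\label{sec:related}

\subsection{Similar results with a different proof}
The closest work is \cite{AS}. Our Lemmas~\ref{lem:exchange} and~\ref{lem:exist} replace its alternating sequences and its Lemma~2.2. Our Lemma~\ref{lem:envy} is its Lemma~2.3, with the count expressed as an injection. The idea of deducing uniqueness from (d) and (e) is also taken from there.

The later treatments known to us keep the maximum matching and the alternating paths. Bredereck, Kaczmarczyk, Luo and Sun \cite[Section 4.2]{BKLS} describe the partition in these terms and quote the theorem. Gan, Suksompong and Voudouris \cite[Lemma 2.1]{GSV} use the same method to find minimal violators of Hall's condition. Akrami, Ashuri and Mehlhorn \cite[Section 4.3]{AAM} use it for a special case of Corollary~\ref{cor:hall}(b).

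The EFM partition is a coarsening of the decomposition of Dulmage and Mendelsohn \cite{DM}, and $X_S$ can also be described as the smallest set $A\subseteq X$ maximising $|A|-|N(A)|$. A proof from either description has to import or reprove a matching theorem, and must then still construct the layers required by (b). Here Lemma~\ref{lem:exchange} does both jobs.

\subsection{Similar proofs with a different purpose}
Regard $Y$ as bidders and $h(x)/n$ as the price of $x$. Then \eqref{eq:aef} is the $\varepsilon$-complementary slackness of Bertsekas \cite{Bertsekas}, with $\varepsilon=1/n$. For an unmatched $y$, our exchange is a bid in the auction of Demange, Gale and Sotomayor \cite{DGS}; see Nisan \cite[Section 2.2]{Nisan} for the unweighted version. The cut at an empty level is the ``gap'' of push--relabel algorithms \cite{GT,CG}, which Frank and Mikl\'os \cite{FM} use to certify optimality in matroid problems.

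In the auction, only unmatched bidders bid, and this is not enough for Theorem~\ref{thm:main}. For example, let $X=\{x,x'\}$, $Y=\{y\}$ and $E=\{xy\}$. The auction stops with $xy$ at level $1$. The empty level is then $2$, and cutting there wrongly puts $x$ in $X_S$. Maximising the value makes matched bidders bid as well: $xy$ rises to level $2$, and the cut at level $1$ is correct. It is this extra move that gives the equality in Lemma~\ref{lem:exchange}, and with it the layers.

Finally, in the interpretation by rooms, the exchange gives a smallest envied set of rooms to a person who envies it. A step of this kind, with total welfare as the measure of progress, is used by Chaudhury, Kavitha, Mehlhorn and Sgouritsa \cite{CKMS} to find almost envy-free partial allocations of goods.

\end{document}
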